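\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\Ah}{\widehat{A}}
\newcommand{\E}{\mathcal{E}_\phi}

\title{\textbf{A Short Proof of the Uniform $W^{1,p}$ and Lipschitz Estimates for Neumann Problems with Lower Order Terms in Periodic Homogenization}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Q.~Xu's uniform $W^{1,p}$ estimates, $1<p\le\infty$, for the Neumann problem in a bounded $C^{1,\eta}$ domain, for elliptic systems with rapidly oscillating periodic coefficients and lower order terms. We test the equation with the two-scale expansion of a homogenized dipole and absorb the error at a single scale, a fixed multiple of the period. The only regularity results we quote are the classical local Schauder and $W^{1,p}$ estimates. In particular, the uniform estimates for the leading part of the operator are proved here and not assumed. No compactness argument, iteration over scales, boundary corrector or Neumann matrix is needed.
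\end{abstract}

\section{Introduction and main results}

Regularity estimates that are uniform in the period go back to M.~Avellaneda and F.~Lin \cite{AL}, who treated the Dirichlet problem by compactness. C.~Kenig, F.~Lin and Z.~Shen \cite{KLS} settled the Neumann problem, assuming symmetric coefficients for the Lipschitz estimate. S.~Armstrong and Z.~Shen \cite{AS} removed that assumption by means of the iteration scheme of \cite{ASm}. Building on these theorems, Q.~Xu \cite{X} admitted lower order terms. In this paper we prove Xu's estimates directly, without using any of these results.

Let $d\ge3$ and $m\ge1$, and let $\Omega\subset\R^d$ be a bounded $C^{1,\eta}$ domain, $0<\eta<1$, with outer unit normal $n$. For a coefficient or a periodic function $W$ we write $W_\e(x)=W(x/\e)$. The operator
\[
\mathcal L_\e=-\dv(A_\e\nabla+V_\e)+B_\e\nabla+c_\e+\lambda I,\qquad \e>0,
\]
acts on $\R^m$-valued functions. Its coefficients are real and measurable, and we refer to the following conditions:
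\begin{itemize}
\item ellipticity: for $y\in\R^d$ and $\xi\in\R^{md}$,
\begin{equation}\label{a:1}
A(y)\xi\cdot\xi\ge\mu|\xi|^2,\qquad |A(y)\xi|\le\mu^{-1}|\xi|;
\end{equation}
\item periodicity: for $y\in\R^d$ and $z\in\mathbb Z^d$,
\begin{equation}\label{a:2}
A(y+z)=A(y),\qquad V(y+z)=V(y);
\end{equation}
\item boundedness:
\begin{equation}\label{a:3}
\|V\|_{L^\infty(\R^d)},\ \|B\|_{L^\infty(\R^d)},\ \|c\|_{L^\infty(\R^d)}\le\kappa;
\end{equation}
\item H\"older continuity: for some $\tau\in(0,1)$,
\begin{equation}\label{a:4}
\|A\|_{C^{0,\tau}(\R^d)},\ \|V\|_{C^{0,\tau}(\R^d)}\le\kappa.
\end{equation}
\end{itemize}
No symmetry is assumed. A weak solution of the Neumann problem
\begin{equation}\label{NP}
\mathcal L_\e(u_\e)=\dv f+F\ \text{ in }\Omega,\qquad
n\cdot(A_\e\nabla u_\e+V_\e u_\e)=g-n\cdot f\ \text{ on }\partial\Omega
\end{equation}
is a function $u_\e$ with $\mathrm B_\e[u_\e,\varphi]=T(\varphi)$ for all $\varphi\in C^\infty(\overline\Omega;\R^m)$, where
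\begin{align*}
\mathrm B_\e[u,\varphi]&=\int_\Omega(A_\e\nabla u+V_\e u)\cdot\nabla\varphi+\int_\Omega(B_\e\nabla u+c_\e u+\lambda u)\cdot\varphi,\\
T(\varphi)&=-\int_\Omega f\cdot\nabla\varphi+\int_\Omega F\cdot\varphi+\langle g,\varphi\rangle .
\end{align*}
As in \cite[Lemma 3.1]{X}, on which the estimates of that paper rest, we assume throughout that $\lambda\ge\lambda_0(\mu,\kappa,m,d)$. Here $\lambda_0$ is chosen, by Young's inequality, so that
\begin{equation}\label{coer}
\mathrm B_\e[u,u]\ge\tfrac{\mu}{2}\|u\|_{H^1(\Omega)}^2 .
\end{equation}
Some restriction on $\lambda$ is necessary, since otherwise the problem with zero data may have nonconstant solutions.

The two theorems below are Theorems 1.1 and 1.2 of \cite{X}.

\begin{thm}[$W^{1,p}$ estimates]\label{thm:1}
Let $1<p<\infty$, and put $q=\frac{pd}{p+d}$ if $p\ge2$ and $q=p$ if $p<2$. Assume \eqref{a:1} and \eqref{a:3}, and let $A$ be periodic and belong to $\mathrm{VMO}(\R^d)$, with modulus $\omega$. If $u_\e\in W^{1,\min\{p,2\}}(\Omega;\R^m)$ is a weak solution of \eqref{NP} with $f\in L^p(\Omega)$, $F\in L^q(\Omega)$ and $g\in B^{-1/p,p}(\partial\Omega)$, then
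\[
\|u_\e\|_{W^{1,p}(\Omega)}\le C\big\{\|f\|_{L^p(\Omega)}+\|F\|_{L^q(\Omega)}+\|g\|_{B^{-1/p,p}(\partial\Omega)}\big\},
\]
with $C=C(\mu,\omega,\kappa,\lambda,m,d,p,\Omega)$.
\end{thm}

Here $\omega(t)$ is the supremum of the mean oscillations of $A$ over balls of radius at most $t$, and $B^{-1/p,p}(\partial\Omega)$ is the dual of the trace space of $W^{1,p'}(\Omega)$. In \cite{X} this theorem is deduced from the corresponding theorem of \cite{KLS} for $L_\e=-\dv(A_\e\nabla)$. The latter rests on uniform boundary H\"older estimates and a real-variable argument originating in \cite{CP}.

\begin{thm}[Lipschitz estimates]\label{thm:2}
Assume \eqref{a:1}--\eqref{a:4}, and let $p>d$ and $0<\sigma<1$. If $u_\e\in H^1(\Omega;\R^m)$ is a weak solution of \eqref{NP} with $f\in C^{0,\sigma}(\Omega)$, $F\in L^p(\Omega)$ and $g\in C^{0,\sigma}(\partial\Omega)$, then
\[
\|\nabla u_\e\|_{L^\infty(\Omega)}\le C\big\{\|f\|_{C^{0,\sigma}(\Omega)}+\|F\|_{L^p(\Omega)}+\|g\|_{C^{0,\sigma}(\partial\Omega)}\big\},
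\]
with $C=C(\mu,\tau,\kappa,\lambda,m,d,p,\sigma,\eta,\Omega)$.
\end{thm}

The proof in \cite{X} starts from the uniform Lipschitz estimate for $L_\e$ and from pointwise bounds for its Neumann matrix. It constructs a boundary corrector $\Psi_{\e,0}$ for $V$, shows that $\Psi_{\e,0}$ is uniformly Lipschitz and close to the identity, and substitutes $u_\e=\Psi_{\e,0}v_\e$. Later Xu and S.~Zhou \cite{XZ} obtained a local version from a convergence rate and a Campanato iteration, following \cite{ASm,AS,S}.

We derive both theorems from one inequality. Suppose that $u$ solves $L_\e(u)=-\dv h$ with the natural boundary condition, and let $\av{\nabla u}{R}(x)$ be the quadratic mean of $\nabla u$ at scale $R$ around $x$. By Caccioppoli's inequality this mean is controlled by $h$ and by $\int\psi\cdot u$, for some $\psi$ of mean zero supported near $x$. Let $\phi$ solve the \emph{homogenized} adjoint problem with source $\psi$, and let $J_\e\phi$ be its two-scale expansion. Testing the equation with $J_\e\phi$ gives
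\begin{equation}\label{idea}
\av{\nabla u}{R}\le C\Big(\frac{\e}{R}\Big)^{\eta/2}\big(P_R*\av{\nabla u}{R}^2\big)^{1/2}+\text{terms involving only }h,
\end{equation}
where the integral of the kernel $P_R$ is finite and independent of $R$. The reason is that the error involves $\nabla\phi$ only through its oscillation at scale $\e$ and its values in a boundary layer. The logarithmically divergent tail $|\nabla\phi(z)|\sim|z-x|^{-d}$ therefore does no harm. For $R=K\e$ with $K$ large, the first term on the right of \eqref{idea} can be absorbed in $L^p$ for every $2\le p\le\infty$. Below the scale $K\e$ the classical theory applies.

The ingredients are known. Oscillating test functions are due to F.~Murat and L.~Tartar \cite{MT}. Flux correctors are standard \cite{JKO}, and smoothing and truncating the expansion is done in \cite{Su,S}. The duality argument for the decay of $\phi$ is also standard; see for instance \cite[Section 2]{DLK}. Closest in spirit is the work of M.~Josien and F.~Otto \cite{JO}, who prove Calder\'on--Zygmund estimates for random coefficients in $\R^d$ without large-scale regularity theory, by comparing resolvents. Our estimate \eqref{J2} is a version of their identity for the homogenization commutator. Their corrector bounds also control a gradient by weak averages and end with an absorption (compare \cite{BGO}). What is new, to our knowledge, is the inequality \eqref{idea} up to the boundary and its use at the endpoint $p=\infty$. The convergence rates of \cite[Theorem 1.3]{X} are a separate result, which we neither use nor reprove.

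Section 2 states the classical estimates and constructs the test functions. Section 3 contains the absorption argument and the proof of Theorem \ref{thm:1}. Theorem \ref{thm:2} is proved in Section 4.

\section{Preliminaries}

From now on $A$ is periodic, satisfies \eqref{a:1}, and lies in $\mathrm{VMO}(\R^d)$; the last property follows from \eqref{a:4} when that is assumed. Constants $C$ never depend on $\e$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and set $Y=[0,1)^d$, $r_0=\operatorname{diam}\Omega$, $\delta(x)=\operatorname{dist}(x,\R^d\setminus\Omega)$, $D(x,r)=\Omega\cap B(x,r)$, and
\[
\av{w}{r}(x)=r^{-d/2}\|w\|_{L^2(D(x,r))},\qquad
|w|_{\sigma,r;U}=\|w\|_{L^\infty(U)}+r^\sigma[w]_{C^{0,\sigma}(U)} .
\]
Since $\Omega$ is a Lipschitz domain, for $x\in\Omega$ we have
\begin{equation}\label{geo}
|D(x,r)|\ge C^{-1}r^d\quad(r\le r_0),\qquad
|D(x,r)\cap\{\delta\le t\}|\le Ctr^{d-1}\quad(r,t>0).
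\end{equation}
Moreover, there is $C_0\ge1$ such that any $x,z\in\Omega$ are joined in $\Omega$ by a path of length at most $C_0|x-z|$.

The next lemma contains all the regularity theory that we quote. It involves no periodicity, and the earlier proofs also need it below the scale $\e$ (see e.g.\ \cite[Section 5.4]{S2}). Part (i) is the $W^{1,p}$ estimate for VMO coefficients \cite{DK}, and part (ii) is the Schauder estimate \cite{ADN,GM,L}.

\begin{lemma}[Classical estimates]\label{lem:cl}
Let $M$ satisfy \eqref{a:1}, $x\in\Omega$ and $0<r\le r_0$. Write $D=D(x,r)$, $2D=D(x,2r)$ and $2\Delta=\partial\Omega\cap B(x,2r)$. Suppose that $v\in H^1(\Omega;\R^m)$ satisfies
\begin{equation}\label{cl}
\int_\Omega M\nabla v\cdot\nabla\varphi=\int_\Omega h\cdot\nabla\varphi+\int_\Omega F\cdot\varphi+\int_{\partial\Omega}g\cdot\varphi
\end{equation}
for all $\varphi\in C_0^\infty(B(x,2r);\R^m)$.
\begin{itemize}
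\item[\rm(i)] If $M\in\mathrm{VMO}(\R^d)$, $F=0$, $g=0$ and $2\le p<\infty$, then
\[
r^{-d/p}\|\nabla v\|_{L^p(D)}\le C\big\{\av{\nabla v}{2r}(x)+r^{-d/p}\|h\|_{L^p(2D)}\big\}.
\]
\item[\rm(ii)] If $d<p\le\infty$, $0<\sigma<\min\{\eta,1-d/p\}$ and $M\in C^{0,\sigma}(\R^d)$, then
\[
|\nabla v|_{\sigma,r;D}\le C\big\{\av{\nabla v}{2r}(x)+|h|_{\sigma,r;2D}+r^{1-d/p}\|F\|_{L^p(2D)}+|g|_{\sigma,r;2\Delta}\big\}.
\]
\end{itemize}
Besides $\mu,m,d,\Omega$ and the exponents, $C$ depends only on a bound for the VMO modulus of $M(r\,\cdot)$ in {\rm(i)}, and on a bound for $r^\sigma[M]_{C^{0,\sigma}}$ in {\rm(ii)}.
\end{lemma}

Suppose that $M$ is constant and \eqref{cl} holds for all $\varphi\in H^1(\Omega;\R^m)$. Taking $r=r_0$ and using the energy estimate, we get in the two cases
\begin{equation}\label{glob}
\|\nabla v\|_p\le C\|h\|_p,\qquad
\|\nabla v\|_{C^{0,\sigma}(\Omega)}\le C\big\{\|h\|_{C^{0,\sigma}(\Omega)}+\|F\|_p+\|g\|_{C^{0,\sigma}(\partial\Omega)}\big\}.
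\end{equation}

Both theorems will be reduced to the problem
\begin{equation}\label{model}
u\in H^1(\Omega;\R^m),\qquad
\int_\Omega A_\e\nabla u\cdot\nabla\varphi=\int_\Omega h\cdot\nabla\varphi\quad\text{for all }\varphi\in H^1(\Omega;\R^m).
\end{equation}
For each $h\in L^2(\Omega;\R^{md})$ it has a solution, unique up to a constant, and $\|\nabla u\|_2\le\mu^{-1}\|h\|_2$. We need Caccioppoli's inequality in its well-known $L^1$ form.

\begin{lemma}[Caccioppoli's inequality]\label{lem:cac}
If $u$ solves \eqref{model}, $x\in\Omega$, $0<R\le r_0$ and $\bar u\in\R^m$, then
\[
\av{\nabla u}{R}(x)\le CR^{-d-1}\int_{D(x,2R)}|u-\bar u|+C\av{h}{2R}(x).
\]
\end{lemma}

\begin{proof}
We may take $\bar u=0$. Choose $\theta\in C_0^\infty(B(x,2R))$ with $0\le\theta\le1$, $\theta=1$ on $B(x,R)$ and $|\nabla\theta|\le2/R$. Put $\gamma=(d+2)/2$, $Z=R^{-1}\|\theta^{\gamma-1}u\|_2$ and $H=\|h\|_{L^2(D(x,2R))}$. The test function $\theta^{2\gamma}u$ gives $\|\theta^\gamma\nabla u\|_2\le C(Z+H)$. Hence $\|\theta^\gamma u\|_{2d/(d-2)}\le C(Z+H)$ by Sobolev's inequality. Since $\theta^{\gamma-1}|u|=|\theta^\gamma u|^{1-1/\gamma}|u|^{1/\gamma}$, H\"older's inequality yields
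\[
Z\le C(Z+H)^{1-1/\gamma}\big(R^{-\gamma}\|u\|_{L^1(D(x,2R))}\big)^{1/\gamma}.
\]
Thus $Z\le H+CR^{-\gamma}\|u\|_{L^1(D(x,2R))}$ by Young's inequality. Insert this in the bound for $\|\theta^\gamma\nabla u\|_2$ and multiply by $R^{-d/2}$.
\end{proof}

We use only the correctors of the adjoint matrix $A^*$. Let $e_1,\dots,e_{md}$ be the standard basis of $\R^{md}$; repeated indices are summed. Let $\chi_k\in H^1_{\rm loc}(\R^d;\R^m)$ be the periodic solution, of mean zero, of $\dv A^*(e_k+\nabla\chi_k)=0$. The homogenized matrix $\Ah$ is defined by
\[
\Ah^*e_k=\int_YA^*(e_k+\nabla\chi_k).
\]
It is bounded in terms of $\mu,m,d$, and $\Ah\xi\cdot\xi=\int_YA^*(\xi+\xi_k\nabla\chi_k)\cdot(\xi+\xi_l\nabla\chi_l)\ge\mu|\xi|^2$.

The field $b_k=A^*(e_k+\nabla\chi_k)-\Ah^*e_k$, with components $b_{ik}\in\R^m$, $1\le i\le d$, is periodic, divergence free and of mean zero. Let $\vartheta_{ik}$ be a periodic solution of $\Delta\vartheta_{ik}=b_{ik}$, and put $E_{jik}=\partial_j\vartheta_{ik}-\partial_i\vartheta_{jk}$. The function $\partial_j\vartheta_{jk}$ is periodic and harmonic, hence constant, and so
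\begin{equation}\label{flux}
b_{ik}=\partial_jE_{jik},\qquad E_{jik}=-E_{ijk}.
\end{equation}
By the interior case of Lemma \ref{lem:cl}(i), $\chi_k\in W^{1,s}(Y)$ for all $s<\infty$. Then $\vartheta_{ik}\in W^{2,s}(Y)$, so $\chi_k$ and $E_{jik}$ are bounded. Under \eqref{a:4}, Lemma \ref{lem:cl}(ii) shows that $\nabla\chi_k$ is bounded as well.

\begin{definition}
Fix $\zeta\in C_0^\infty(B(0,1))$ with $\zeta\ge0$ and $\int\zeta=1$. For $\phi\in H^1(\Omega;\R^m)$ put
\[
\Xi(z)=\e^{-d}\int_{\{\delta>2\e\}}\zeta\Big(\frac{z-y}{\e}\Big)\nabla\phi(y)\,dy,\qquad
J_\e\phi=\phi+\e\,(\chi_k)_\e\,\Xi_k,\qquad
\E=|\nabla\phi-\Xi|+\e|\nabla\Xi| .
\]
Then $\Xi=\Xi_ke_k\in C_0^\infty(\Omega;\R^{md})$, and $J_\e$ maps $H^1(\Omega;\R^m)$ linearly into itself.
\end{definition}

\begin{lemma}\label{lem:J}
For all $u,\phi\in H^1(\Omega;\R^m)$ and $1\le s\le2$,
\begin{gather}
\big|\nabla J_\e\phi-(e_k+\nabla\chi_k)_\e\,\Xi_k\big|\le C\E\quad\text{a.e.\ in }\Omega,\label{J1}\\
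\Big|\int_\Omega A_\e\nabla u\cdot\nabla J_\e\phi-\int_\Omega\Ah\nabla u\cdot\nabla\phi\Big|\le C\int_\Omega|\nabla u|\,\E,\label{J2}\\
\|\nabla J_\e\phi\|_s\le C\|\nabla\phi\|_s.\label{J3}
\end{gather}
\end{lemma}

\begin{proof}
The difference in \eqref{J1} equals $\nabla\phi-\Xi+\e(\chi_k)_\e\otimes\nabla\Xi_k$, and $\chi_k$ is bounded. This proves \eqref{J1}, and hence
\[
\big|A_\e^*\nabla J_\e\phi-\Ah^*\nabla\phi-(b_k)_\e\Xi_k\big|\le C\E .
\]
By \eqref{flux},
\[
(b_{ik})_\e\Xi_k=\partial_j\big(\e(E_{jik})_\e\Xi_k\big)-\e(E_{jik})_\e\partial_j\Xi_k .
\]
The first term integrates to zero against $\partial_iu$, because $(E_{jik})_\e\Xi_k$ lies in $H^1_0(\Omega)$ and is antisymmetric in $i,j$. The second is bounded by $C\E$. This proves \eqref{J2}. Finally, by Jensen's inequality,
\[
|\Xi(z)|^s+|\e\nabla\Xi(z)|^s\le C\e^{-d}\int_{D(z,\e)}|\nabla\phi|^s .
\]
Since $\nabla\chi_k\in L^2(Y)$, the mean of $|(\nabla\chi_k)_\e|^s$ over any ball of radius $\e$ is at most $C$. Now \eqref{J3} follows from \eqref{J1} and Fubini's theorem.
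\end{proof}

\begin{definition}
Let $x\in\Omega$ and $0<R\le r_0$. Suppose that $\psi:\Omega\to\R^m$ vanishes outside $D(x,2R)$, that $|\psi|\le R^{-d-1}$, and that $\int_\Omega\psi=0$. By the Lax--Milgram theorem there is $\phi\in H^1(\Omega;\R^m)$ of mean zero with
\begin{equation}\label{dip}
\int_\Omega\Ah\nabla v\cdot\nabla\phi=\int_\Omega\psi\cdot v\qquad\text{for all }v\in H^1(\Omega;\R^m).
\end{equation}
We call $\phi$ a \emph{dipole at $(x,R)$} with source $\psi$.
\end{definition}

Subtracting $v(x)$ from $v$, integrating along paths and using $\|\psi\|_1\le C/R$, we see that
\begin{equation}\label{atom}
\Big|\int_\Omega\psi\cdot v\Big|\le C\|\nabla v\|_{L^\infty(D(x,2C_0R))}.
\end{equation}
Put $\alpha=\eta/2<1/2$ and $P_R(z)=R^\alpha(R+|z|)^{-d-\alpha}$. The integral of $P_R$ over $\R^d$ is finite and independent of $R$.

\begin{lemma}\label{lem:dip}
Let $\e\le R\le r_0$, let $\phi$ be a dipole at $(x,R)$, and write $\rho=\rho(z)=R+|z-x|$. Then
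\begin{equation}\label{decay}
|\nabla\phi|\le C\rho^{-d}\quad\text{in }\Omega,\qquad
\int_\Omega\frac{\E(z)^2}{P_R(x-z)}\,dz\le C\Big(\frac\e R\Big)^{2\alpha},
\end{equation}
where $C$ depends only on $\mu,m,d,\eta$ and $\Omega$.
\end{lemma}

\begin{proof}
We first show that, for every $z\in\Omega$,
\begin{equation}\label{decay2}
\|\nabla\phi\|_{L^\infty(D(z,R))}+\rho(z)^\alpha[\nabla\phi]_{C^{0,\alpha}(D(z,R))}\le C\rho(z)^{-d}.
\end{equation}
Taking $v=\phi$ in \eqref{dip} and using the Sobolev--Poincar\'e inequality, we get $\|\nabla\phi\|_2\le C\|\psi\|_{2d/(d+2)}\le CR^{-d/2}$. If $|z-x|\le8C_0R$, then \eqref{decay2} follows from Lemma \ref{lem:cl}(ii) on $D(z,R)$, with $M=\Ah^*$, $F=\psi$ and $p=\infty$.

Otherwise put $t=|z-x|/4>2C_0R$, so that $B(x,2t)$ and $B(z,2t)$ are disjoint. Let $X=\|\nabla\phi\|_{L^2(D(z,2t))}$, and let $v\in H^1(\Omega;\R^m)$ solve
\[
\int_\Omega\Ah\nabla v\cdot\nabla\varphi=\int_{D(z,2t)}\nabla\phi\cdot\nabla\varphi\qquad\text{for all }\varphi\in H^1(\Omega;\R^m).
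\]
Then $\|\nabla v\|_2\le CX$, and the data vanish in $B(x,2t)$. Take $\varphi=\phi$ and apply \eqref{dip}, \eqref{atom} and Lemma \ref{lem:cl}(ii):
\[
X^2=\int_\Omega\psi\cdot v\le C\|\nabla v\|_{L^\infty(D(x,t))}\le Ct^{-d/2}X .
\]
Thus $\av{\nabla\phi}{2t}(z)\le Ct^{-d}$. Since $\psi=0$ in $D(z,2t)$ and $4t\le\rho(z)\le5t$, Lemma \ref{lem:cl}(ii) on $D(z,t)\supset D(z,R)$ gives \eqref{decay2}.

We always have $\E(z)\le C\|\nabla\phi\|_{L^\infty(D(z,\e))}$. If $\delta(z)>3\e$, then $\Xi$ is the mollification of $\nabla\phi$ near $z$, so $\E(z)\le C\e^\alpha[\nabla\phi]_{C^{0,\alpha}(D(z,\e))}$. By \eqref{decay2}, the integral in \eqref{decay} is therefore at most
\[
\frac{C\e^{2\alpha}}{R^{\alpha}}\int_{\R^d}\rho^{-d-\alpha}
+\frac{C}{R^{\alpha}}\int_{\Omega\cap\{\delta\le3\e\}}\rho^{\alpha-d}
\le C\Big(\frac\e R\Big)^{2\alpha}+\frac{C\e}{R^\alpha}\sum_{j\ge0}(2^jR)^{\alpha-1}.
\]
Here we used \eqref{geo} on each of the sets $\{2^jR\le\rho<2^{j+1}R\}$. The last term is at most $C\e/R\le C(\e/R)^{2\alpha}$.
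\end{proof}

\section{$W^{1,p}$ Estimates}

The following theorem is the central step. Note that it allows $p=\infty$.

\begin{thm}\label{thm:key}
There are constants $K\ge1$ and $C$, depending only on $\mu,\omega,m,d,\eta$ and $\Omega$, with the following property. Put $R=\min\{K\e,r_0\}$, and let $u$ solve \eqref{model} with $h\in L^p(\Omega)$, $2\le p\le\infty$. If $K\e\le r_0$, suppose that $G\in L^p(\Omega)$ satisfies
\begin{equation}\label{G}
\Big|\int_\Omega h\cdot\nabla J_\e\phi\Big|\le G(x)\quad\text{for every $x\in\Omega$ and every dipole $\phi$ at $(x,R)$}.
\end{equation}
If $K\e>r_0$, put $G=0$. Then
\[
\|\av{\nabla u}{R}\|_p\le C\big\{\|h\|_p+\|G\|_p\big\}.
\]
\end{thm}

\begin{proof}
If $K\e>r_0$, then $\av{\nabla u}{R}=r_0^{-d/2}\|\nabla u\|_2$ and the energy estimate suffices. So let $R=K\e\le r_0$. No constant below depends on $K$ or $p$.

Fix $x\in\Omega$, and let a bar denote the mean over $D(x,2R)$. Put $\nu=(u-\bar u)/|u-\bar u|$, with $\nu=0$ where $u=\bar u$. Then $\psi=\frac12R^{-d-1}(\nu-\bar\nu)\mathbf 1_{D(x,2R)}$ is the source of a dipole $\phi$ at $(x,R)$. By \eqref{dip}, \eqref{J2}, and \eqref{model} with $\varphi=J_\e\phi$,
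\[
\frac1{2R^{d+1}}\int_{D(x,2R)}|u-\bar u|=\int_\Omega\psi\cdot u=\int_\Omega\Ah\nabla u\cdot\nabla\phi
\le\int_\Omega h\cdot\nabla J_\e\phi+C\int_\Omega|\nabla u|\,\E .
\]
We bound the left side from below by Lemma \ref{lem:cac}. On the right we use \eqref{G}, the Cauchy--Schwarz inequality and \eqref{decay}. This gives
\begin{equation}\label{main}
\av{\nabla u}{R}(x)\le CK^{-\alpha}\Big(\int_\Omega P_R(x-z)|\nabla u(z)|^2\,dz\Big)^{1/2}+CG(x)+C\av{h}{2R}(x).
\end{equation}
For $y\in D(z,R)$ we have $P_R(x-z)\le CP_R(x-y)$. Averaging over such $y$ and using \eqref{geo} and Fubini's theorem, we find
\[
\int_\Omega P_R(x-z)|\nabla u(z)|^2\,dz\le C\int_\Omega P_R(x-y)\av{\nabla u}{R}(y)^2\,dy .
\]
Now take $L^p$ norms in \eqref{main}. Young's convolution inequality in $L^{p/2}$, applied to the last integral and to $\av{h}{2R}^2$, yields
\[
\|\av{\nabla u}{R}\|_p\le C_1K^{-\alpha}\|\av{\nabla u}{R}\|_p+C\|G\|_p+C\|h\|_p .
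\]
The left side is finite, since $\av{\nabla u}{R}\le R^{-d/2}\|\nabla u\|_2$. It remains to choose $K$ with $C_1K^{-\alpha}\le1/2$.
\end{proof}

From here on $K$ and $R$ are as in Theorem \ref{thm:key}, and constants may depend on $K$.

\begin{lemma}\label{lem:Lp}
If $u$ solves \eqref{model} and $2\le p<\infty$, then $\|\nabla u\|_p\le C\|h\|_p$.
\end{lemma}

\begin{proof}
By \eqref{J3}, $|\int_\Omega h\cdot\nabla J_\e\varphi|\le C\|h\|_p\|\nabla\varphi\|_{p'}$. The Hahn--Banach and Lax--Milgram theorems therefore give $\tilde h$ with $\|\tilde h\|_p\le C\|h\|_p$, and $v\in H^1(\Omega;\R^m)$ of mean zero, such that
\[
\int_\Omega h\cdot\nabla J_\e\varphi=\int_\Omega\tilde h\cdot\nabla\varphi=\int_\Omega\Ah\nabla v\cdot\nabla\varphi\qquad\text{for all }\varphi\in H^1(\Omega;\R^m).
\]
By \eqref{glob}, $v$ has an extension to $\R^d$ with $\|v\|_{W^{1,p}(\R^d)}\le C\|h\|_p$. For a dipole $\phi$ at $(x,R)$, \eqref{dip} and Poincar\'e's inequality give
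\[
\Big|\int_\Omega h\cdot\nabla J_\e\phi\Big|=\Big|\int_\Omega\psi\cdot v\Big|\le CR^{-d}\int_{B(x,2R)}|\nabla v|=:G(x).
\]
As $\|G\|_p\le C\|h\|_p$, Theorem \ref{thm:key} shows that $\|\av{\nabla u}{R}\|_p\le C\|h\|_p$.

Next apply Lemma \ref{lem:cl}(i) with $M=A_\e$ and $r=R/2$. Since $r\le K\e$, the VMO modulus of $M(r\,\cdot)$ is at most $\omega(K\,\cdot)$, whatever $\e$ is. Hence
\[
R^{-d}\int_{D(x,R/2)}|\nabla u|^p\le C\av{\nabla u}{R}(x)^p+CR^{-d}\int_{D(x,R)}|h|^p .
\]
Integrate over $x\in\Omega$ and use \eqref{geo}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:1}]
Write $u=u_\e$, and let $\|T\|$ be the norm of $T$ in the dual of $W^{1,p'}(\Omega;\R^m)$. By the Sobolev and trace theorems, $\|T\|$ is bounded by the right side of the asserted estimate. We prove that $\|u\|_{W^{1,p}(\Omega)}\le C\|T\|$ for an arbitrary $T$ in this dual space.

Let $p\ge2$. By \eqref{coer}, $\|u\|_{H^1(\Omega)}\le C\|T\|$. Suppose that $\|u\|_{W^{1,s}(\Omega)}\le C\|T\|$, and let $2\le s\le t\le p$ with $1/s-1/t\le1/d$. Then $W^{1,s}\subset L^t$ and $W^{1,t'}\subset L^{s'}$. Moving the lower order terms to the right side, we obtain
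\[
\Big|\int_\Omega A_\e\nabla u\cdot\nabla\varphi\Big|\le C\|T\|\,\|\varphi\|_{W^{1,t'}(\Omega)}\qquad\text{for all }\varphi\in H^1(\Omega;\R^m).
\]
The left side does not change when a constant is added to $\varphi$, so the last norm may be replaced by $\|\nabla\varphi\|_{t'}$. By the Hahn--Banach theorem, $u$ solves \eqref{model} for some $h$ with $\|h\|_t\le C\|T\|$. Lemma \ref{lem:Lp} then gives $\|u\|_{W^{1,t}(\Omega)}\le C\|T\|$. Starting from $s=2$, we reach $t=p$ in at most $d$ steps.

Let $p<2$, and let $S$ belong to the dual of $W^{1,p}(\Omega;\R^m)$. By \eqref{coer} there is $v\in H^1(\Omega;\R^m)$ with $\mathrm B_\e[\varphi,v]=S(\varphi)$ for all $\varphi\in H^1(\Omega;\R^m)$. The transposed form satisfies the same hypotheses as $\mathrm B_\e$, so $\|v\|_{W^{1,p'}(\Omega)}\le C\|S\|$ by the first case. By density,
\[
|S(u)|=|\mathrm B_\e[u,v]|=|T(v)|\le C\|T\|\,\|S\| .
\]
Taking the supremum over $\|S\|\le1$ finishes the proof.
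\end{proof}

\section{Lipschitz Estimates}

The term $V_\e u_\e$ is not uniformly H\"older continuous. It is, however, a sum of products of a H\"older function and a periodic function, and for such products \eqref{G} can be checked directly.

\begin{lemma}\label{lem:Lip}
Let $A$ satisfy \eqref{a:4}, and let $0<\sigma<\min\{\tau,\eta\}$. Suppose that $u$ solves \eqref{model} with $h=aW_\e$, where $a\in C^{0,\sigma}(\Omega)$ is scalar and $W\in C^{0,\sigma}(\R^d;\R^{md})$ is periodic. Then
\[
\|\nabla u\|_\infty\le C\|a\|_{C^{0,\sigma}(\Omega)}\|W\|_{C^{0,\sigma}(\R^d)} .
\]
\end{lemma}

\begin{proof}
Normalize both norms to be $1$, and extend $a$ to $\R^d$ with $\|a\|_{C^{0,\sigma}(\R^d)}\le C$. We claim that if $R=K\e\le r_0$, then \eqref{G} holds with $G$ equal to a constant $C$.

Let $\phi$ be a dipole at $(x,R)$. By \eqref{decay}, the Cauchy--Schwarz inequality and $\e\le\rho$,
\begin{equation}\label{L1}
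\|\E\|_1\le C,\qquad
\e^\sigma\|\Xi\|_1\le\e^\sigma\|\nabla\phi\|_1\le C\int_\Omega|z-x|^{\sigma-d}\,dz\le C .
\end{equation}
The field $N$ with components $N_k=W\cdot(e_k+\nabla\chi_k)$ is bounded and periodic. Let $\overline N=\int_YN$. By \eqref{J1} and $|\nabla\phi-\Xi|\le\E$,
\begin{equation}\label{split}
\Big|\int_\Omega h\cdot\nabla J_\e\phi\Big|\le\Big|\int_\Omega a\overline N\cdot\nabla\phi\Big|+\Big|\int_\Omega(N_\e-\overline N)\cdot a\Xi\Big|+C\|\E\|_1 .
\end{equation}

For the first term, let $v$ solve $\int_\Omega\Ah\nabla v\cdot\nabla\varphi=\int_\Omega a\overline N\cdot\nabla\varphi$ for all $\varphi\in H^1(\Omega;\R^m)$. By \eqref{dip}, \eqref{atom} and \eqref{glob},
\[
\Big|\int_\Omega a\overline N\cdot\nabla\phi\Big|=\Big|\int_\Omega\psi\cdot v\Big|\le C\|\nabla v\|_\infty\le C .
\]
For the second term, note that $w=a\Xi$ has compact support in $\Omega$, and that $\overline N=\int_YN_\e(z-\e y)\,dy$ for every $z$. A change of variables and \eqref{L1} give
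\begin{align*}
\Big|\int_\Omega(N_\e-\overline N)\cdot w\Big|
&=\Big|\int_Y\int_{\R^d}N_\e(z)\cdot\big(w(z)-w(z+\e y)\big)\,dz\,dy\Big|\\
&\le C\e\|\nabla\Xi\|_1+C\e^\sigma\|\Xi\|_1\le C .
\end{align*}
Thus the right side of \eqref{split} is bounded, which proves the claim.

By Theorem \ref{thm:key}, $\av{\nabla u}{R}\le C$ in $\Omega$ for every $\e>0$. Put $r=R/2$. Since $r\le\min\{K\e,r_0\}$, we have $r^\sigma[A_\e]_{C^{0,\sigma}}\le C$ and $|h|_{\sigma,r;\Omega}\le C$. Lemma \ref{lem:cl}(ii) now gives $\|\nabla u\|_{L^\infty(D(x,r))}\le C$ for every $x\in\Omega$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:2}]
Decreasing the exponents, we may assume that $p<\infty$ and $\sigma<\min\{\tau,\eta,1-d/p\}$. Normalize the data so that the sum of their norms is at most $1$, and put $\widetilde F=F-B_\e\nabla u_\e-c_\e u_\e-\lambda u_\e$. By Theorem \ref{thm:1} and Morrey's inequality,
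\[
\|u_\e\|_{C^{0,\sigma}(\Omega)}+\|\widetilde F\|_p\le C .
\]
Constant test functions in \eqref{NP} show that $\int_\Omega\widetilde F+\int_{\partial\Omega}g=0$. So the problem $-\Delta w=\widetilde F$ in $\Omega$, $\partial w/\partial n=g$ on $\partial\Omega$ has a weak solution, and $\|\nabla w\|_{C^{0,\sigma}(\Omega)}\le C$ by \eqref{glob}. The weak form of \eqref{NP} now says that $u_\e$ solves \eqref{model} with
\[
h=\nabla w-f-V_\e u_\e .
\]
This is a sum of $md+m$ terms of the form $aW_\e$. In each of them either $a$ is a component of $\nabla w-f$ and $W$ is a vector $e_k$, or $a$ is a component of $u_\e$ and $W$ is a column of $-V$. The gradient of the solution of \eqref{model} depends linearly on $h$, so Lemma \ref{lem:Lip} gives $\|\nabla u_\e\|_\infty\le C$.
\end{proof}

\end{document}
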